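# Sharp lower tails for Poisson $U$-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lower tail of every Poisson $U$-statistic $F$ with a non-negative kernel, up to a constant factor in the exponent. At every level $a$, the quantity $-\log\mathbb P(F\le a)$ lies between $J(a)$ and $C4^m(J(a)+1)$. Here $m$ is the order, and $J(a)$ is given by a convex problem involving only means and variances. No assumption on moments, dependence or geometry is needed, and exponential growth of the constant in $m$ is unavoidable. The same proof gives a converse to Janson's inequality for arbitrary weighted hypergraphs of bounded rank. For subgraph counts in dense Gilbert graphs we also find the exact rate, and show that it has a symmetry-breaking phase transition for every connected graph in every dimension. Finally, we determine the lower tails of all intersection volumes of the hyperbolic Poisson hyperplane process.

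## 1. Introduction

**Purpose of the article.** Let $\eta$ be a Poisson process on a measurable space $\mathbb X$ with $\sigma$-finite intensity measure $\lambda=\gamma\Lambda$. A symmetric measurable kernel $f\colon\mathbb X^m\to[0,\infty)$ defines the Poisson $U$-statistic
$$F=F(f)=F(f,\eta)=\int f\,d\eta^{(m)},$$
where $\eta^{(m)}$ is the $m$-th factorial measure. Bonnet and Gusakova [BG] look for optimal rate functions for the two tails of $F$. They prove optimality of their bounds far out in the upper tail and on the scale of the standard deviation. We solve the problem for the lower tail: we find the order of
$$I(a):=-\log\mathbb P(F\le a)$$
for all $f\ge0$, all $\lambda$ and all $a\ge 0$.

**Background on lower tails.** Upper bounds for this probability are given by Bachmann and Peccati [BP], Schulte and Thäle [ST], Adamczak and Kutek [AK], and in [BG]. Lower large deviation principles are known for particular geometric functionals [HJT, HW].

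The discrete version of the question is to count the edges of a hypergraph that fall in a random vertex set. The basic upper bound there is Janson's inequality [J]. Janson and Warnke [JW] showed that it is sharp under weak dependence and for certain symmetric families. Exact asymptotics under structural assumptions on the hypergraph are obtained in [KS, JPPS, KP]. The closest general result is due to Campos and Samotij [CS], who estimate the probability of seeing *no* edge from both sides in terms of covers.

**Description of the results.** Let $\mathcal K(f)$ be the set of symmetric measurable $h$ with $0\le h\le f$ that are bounded and vanish outside $B^m$ for some $B$ with $\lambda(B)<\infty$. With the convention $0/0=0$, put
$$J(a):=\sup_{h\in\mathcal K(f)}\frac{(\mathbb EF(h)-a)_+^2}{2\,\mathbb VF(h)} .$$

**Theorem 1.1 (Main result).** *For every $m\ge1$, every non-negative kernel $f$ and every $a\ge0$,*
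$$J(a)\ \le\ -\log\mathbb P(F\le a)\ \le\ 2^{2m+13}\,(J(a)+1).$$

The level $a$ is the same in all three terms. Thus one formula covers moderate deviations, large deviations, small ball probabilities and the void probability $\mathbb P(F=0)$. Even $\mathbb EF=\infty$ is allowed.

The first inequality is Janson's argument, and the new content is the second. We prove it by thinning $\eta$ sequentially, according to a rule read off from the dual of the problem defining $J$.

Theorem 4.3 is the corresponding converse to Janson's inequality. Theorem 5.1 shows that the exact rate can be non-analytic even for the simplest geometric kernels, and that it encodes the optimal sphere packing density. Theorem 6.1 treats hyperbolic hyperplanes for all orders $m$, where [BG] treats $m=1$.

**Structure of the paper.** Section 2 contains notation and the upper bound on the probability, and Section 3 the lower bound. Section 4 assembles the main theorem and discusses it. Sections 5 and 6 concern random geometric graphs and hyperplane processes.

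## 2. Poisson $U$-statistics

### 2.1 Definitions and basic properties

Let $\mathcal U$ be the Hilbert space of tuples $u=(u_1,\dots,u_m)$ of symmetric functions $u_k\in L^2(\lambda^k)$, with
$$\langle u,v\rangle=\sum_{k=1}^m\frac1{k!}\int u_kv_k\,d\lambda^k .$$
We write $u\ge0$ if all components are non-negative. For $u\in\mathcal U$ and $h\in\mathcal K(f)$ define
$$Su(x_1,\dots,x_m)=\sum_{\emptyset\ne B\subset[m]}u_{|B|}(x_B),\qquad (Th)_k(y)=\frac{m!}{(m-k)!}\int h(y,z)\,\lambda^{m-k}(dz).$$
The Mecke formula, the variance formula [LP, Theorem 4.4, Proposition 12.12] and Fubini's theorem give
$$\mathbb EF(h)=\int h\,d\lambda^m,\qquad \mathbb VF(h)=\|Th\|^2,\qquad \langle u,Th\rangle=\int h\,Su\,d\lambda^m. \tag{2.1}$$

Let $\pi$ be the law of $\eta$, and let $D(\nu\|\pi)$ denote relative entropy. We use the entropy inequality
$$\mathbb E_\nu Z\le D(\nu\|\pi)+\log\mathbb E_\pi e^Z. \tag{2.2}$$
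For an event $A$, the choice $Z=\mathbf 1_A\log(1/\pi(A))$ yields
$$\nu(A)\log\frac1{\pi(A)}\le D(\nu\|\pi)+\log2. \tag{2.3}$$

### 2.2 A first concentration bound

The following is Janson's argument [J] on the Poisson space.

**Lemma 2.1.** *For $h\in\mathcal K(f)$ with $Th\neq0$ and for $y\ge0$,*
$$\mathbb P\big(F(h)\le\mathbb EF(h)-y\|Th\|\big)\le e^{-y^2/2}.$$

*Proof.* For $x\in\mathbb X^m$ put
$$G_x=F\Big(h,\eta+\sum_{i}\delta_{x_i}\Big)-F(h,\eta)=\sum_{\emptyset\ne B\subset[m]}\frac{m!}{(m-|B|)!}\int h(x_B,z)\,\eta^{(m-|B|)}(dz).$$
This is an increasing function of $\eta$ with mean $STh(x)$. Let $\mathcal L(s)=\mathbb Ee^{-sF(h)}$ for $s\ge0$. We apply the Mecke formula, the Harris–FKG inequality [LP, Theorem 20.4] and $e^{-z}\ge1-z$:
$$-\mathcal L'(s)=\int h(x)\,\mathbb E\big[e^{-sF(h)}e^{-sG_x}\big]\lambda^m(dx)\ge\mathcal L(s)\int h\,(1-s\,STh)\,d\lambda^m .$$
By (2.1) the last integral is $\mathbb EF(h)-s\|Th\|^2$. Hence $\log\mathcal L(s)\le-s\,\mathbb EF(h)+s^2\|Th\|^2/2$. Markov's inequality with $s=y/\|Th\|$ completes the proof. ∎

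## 3. Anti-concentration via sequential thinning

In this section $\lambda$ is finite and $f$ is bounded.

### 3.1 The thinning

The next lemma suppresses tuples of all sizes simultaneously, at an entropy cost that is only quadratic in the amount of suppression.

**Lemma 3.1.** *For every $u\in\mathcal U$ with $u\ge0$ there is a point process $\zeta$, with law $\nu$, such that*

*(a) $D(\nu\|\pi)\le 6\cdot2^m\|u\|^2$;*

*(b) $\mathbb EF(g,\zeta)\le\int g\,(1-Su)_+\,d\lambda^m$ for every non-negative kernel $g$.*

*Proof.* Fix finite, non-negative, symmetric versions of the $u_k$, and put $K^2=6\cdot 2^m$. For $x\in\mathbb X$ and a finite counting measure $\mu$ define $V(x,\mu)\ge0$ by
$$V(x,\mu)^2=K^2\sum_{k=1}^m\frac1{(k-1)!}\int u_k(x,y)^2\,\mu^{(k-1)}(dy).$$
Give each point of $\eta$ a time $t$ and a mark $w$, all independent and uniform on $[0,1]$. Inspect the points in order of time. Keep $(x,t,w)$ if and only if
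$$w>V(x,\zeta_{t-}),$$
where $\zeta_{t-}$ consists of the locations kept before time $t$. Let $\zeta$ consist of all kept locations.

(a) The kept points form a pure birth process with rate $q_t(x)\lambda(dx)$, where $q_t(x)=(1-V(x,\zeta_{t-}))_+$. Multiplying the densities of the successive waiting times and locations shows that its likelihood ratio with respect to the birth process of rate $\lambda$ is
$$\prod_{(x,t)\text{ kept}}q_t(x)\ \exp\Big(\int_0^1\!\!\int(1-q_t(x))\,\lambda(dx)\,dt\Big).$$
Take the expected logarithm, and apply the compensation formula to the non-negative predictable function $-\log q$. Forgetting the times can only decrease relative entropy, so
$$D(\nu\|\pi)\le\mathbb E\int_0^1\!\!\int(q_t\log q_t+1-q_t)\,d\lambda\,dt\le\mathbb E\int_0^1\!\!\int V(x,\zeta_{t-})^2\,\lambda(dx)\,dt .$$
The second step uses $q\log q+1-q\le(1-q)^2$. Since $\zeta_{t-}$ is contained in a Poisson process of intensity $t\lambda$, the right side is at most
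$$K^2\sum_{k=1}^m\int_0^1\frac{t^{k-1}}{(k-1)!}\,dt\int u_k^2\,d\lambda^k=K^2\|u\|^2 .$$

(b) Take $m$ distinct marked points $(x_j,t_j,w_j)$, numbered so that $t_1<\dots<t_m$. Put
$$v_j=\Big(\sum_{B\subset[m],\ \max B=j}u_{|B|}(x_B)^2\Big)^{1/2}.$$
If all $m$ points are kept, then $w_j>Kv_j$ for every $j$. This necessary condition involves no other point of $\eta$. By the Cauchy–Schwarz inequality and $(\sqrt2-1)^{-2}<6$,
$$Su(x)\le\sum_{j=1}^m2^{(j-1)/2}v_j\le K\max_jv_j .$$
The set of marks satisfying the necessary condition therefore has measure
$$\prod_j(1-Kv_j)_+\le(1-Su(x))_+ .$$
The Mecke formula for the marked process gives (b). ∎

### 3.2 Choice of the thinning rule

**Lemma 3.2.** *For every $b\ge0$ there are $h\in\mathcal K(f)$ and $u\ge0$ with $\|u\|\le b$ such that $h=f$ almost everywhere on $\{Su<1\}$ and*
$$\int f\,(1-Su)_+\,d\lambda^m=\mathbb EF(h)-b\|Th\|.$$

*Proof.* The sets $\mathcal K(f)\subset L^2(\lambda^m)$ and $\{u\ge0:\|u\|\le b\}\subset\mathcal U$ are convex and weakly compact. The function
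$$\mathcal G(h,u)=\int h\,(1-Su)\,d\lambda^m=\mathbb EF(h)-\langle u,Th\rangle$$
is affine and weakly continuous in each variable. By the minimax theorem [Si] it has a saddle point $(h,u)$.

Maximality in $h$ gives $\mathcal G(h,u)=\int f(1-Su)_+\,d\lambda^m$ and forces $h=f$ almost everywhere on $\{Su<1\}$. Since $Th\ge0$, minimality in $u$ gives $\mathcal G(h,u)=\mathbb EF(h)-b\|Th\|$. ∎

### 3.3 The lower bound on the probability

**Proposition 3.3.** *With $M=7\cdot2^m$ we have $I(a)\le144M^2(J(a)+1)$ for all $a\ge0$.*

*Proof.* We may assume $J(a)<\infty$. Put $b_0=\sqrt{2J(a)}$ and $b=2b_0+1$, so that $b^2\le9(J(a)+1)$. Take $(h,u)$ from Lemma 3.2, and then $\zeta$ and $\nu$ from Lemma 3.1. Write $\sigma=\|Th\|$. The definition of $J$ and Lemma 3.1(a) give
$$\mathbb EF(h)-b_0\sigma\le a,\qquad D(\nu\|\pi)+\log2\le Mb^2. \tag{3.1}$$
Lemma 3.1(b), applied to $g=f-h$ and to $g=f$, gives
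$$F(f,\zeta)=F(h,\zeta)\ \text{ a.s.},\qquad \mathbb EF(h,\zeta)\le\mathbb EF(h,\eta)-b\sigma. \tag{3.2}$$

We claim that $\nu(F\le a)\ge1/(16M)$. If $\sigma=0$, then $h=0$ almost everywhere, and (3.2) shows that $F(f,\zeta)=0$ almost surely. So let $\sigma>0$, and put
$$Y(\mu)=\frac{\mathbb EF(h,\eta)-F(h,\mu)}{\sigma}.$$
By Lemma 2.1,
$$\mathbb E_\pi e^{Y_+^2/4}\le1+\int_0^\infty\frac y2\,e^{-y^2/4}\,dy=2 .$$
Hence $\mathbb E_\nu Y_+^2\le4Mb^2$, by (2.2) and (3.1). On the other hand $\mathbb E_\nu Y\ge b$, by (3.2). The Cauchy–Schwarz inequality now gives
$$\frac b2\le b-b_0\le\mathbb E_\nu\big[Y\mathbf 1\{Y\ge b_0\}\big]\le\big(4Mb^2\,\nu(Y\ge b_0)\big)^{1/2}.$$
Thus $\nu(Y\ge b_0)\ge1/(16M)$. On this event $F(h)\le a$ by (3.1), and $F(f)=F(h)$ holds $\nu$-almost surely. This proves the claim.

Finally, (2.3) and (3.1) yield $I(a)\le16M\cdot Mb^2\le144M^2(J(a)+1)$. ∎

## 4. Summary and discussion of the results

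We return to general $\lambda$ and $f$. The extended form of the main theorem adds a dual formula. Any kernel $h$ bounds $J$ from below, and any feasible $u$ bounds it from above.

**Theorem 4.1 (Main result, extended version).** *For every non-negative kernel $f$ and every $a\ge0$ we have $J(a)\le I(a)\le2^{2m+13}(J(a)+1)$. Moreover, with $\min\emptyset=\infty$,*
$$J(a)=\min\Big\{\tfrac12\|u\|^2:\ u\in\mathcal U,\ u\ge0,\ \int f\,(1-Su)_+\,d\lambda^m\le a\Big\}. \tag{4.1}$$

*Proof.* Since $F(f)\ge F(h)$ for $h\in\mathcal K(f)$, Lemma 2.1 gives $I\ge J$.

Choose sets $B_n\uparrow\mathbb X$ of finite measure, and let $f_n=\min(f,n)\mathbf 1_{B_n^m}$. Then $\mathcal K(f_n)\subset\mathcal K(f)$ and $\{F(f_n)\le a\}\downarrow\{F(f)\le a\}$. Proposition 3.3, applied on $B_n$, proves the upper bound, because $144\cdot49<2^{13}$.

If $u$ is feasible in (4.1) and $h\in\mathcal K(f)$, then
$$\mathbb EF(h)=\int h(1-Su)\,d\lambda^m+\langle u,Th\rangle\le a+\|u\|\,\|Th\|.$$
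Hence $J(a)\le\|u\|^2/2$.

Conversely, suppose that $b_0=\sqrt{2J(a)}$ is finite, and consider the sets
$$\Big\{u\ge0:\ \|u\|\le b_0,\ \int f_n(1-Su)_+\,d\lambda^m\le a\Big\}.$$
They are non-empty by Lemma 3.2 with $b=b_0$. They are also closed, convex, bounded and decreasing in $n$, so they have a common point. By monotone convergence this point is feasible in (4.1). ∎

Because $J$ involves only two moments, comparisons of variances become comparisons of tails. Write $\asymp_m$ for equality up to factors depending only on $m$.

**Corollary 4.2 (Decoupling of lower tails).** *Let $\eta_1,\dots,\eta_m$ be independent copies of $\eta$, and let $F'=\int f\,d(\eta_1\otimes\dots\otimes\eta_m)$. Then for all $a\ge0$,*
$$1-\log\mathbb P(F'\le a)\ \asymp_m\ 1-\log\mathbb P(F\le a).$$

*Proof.* The variable $F'$ is a Poisson $U$-statistic on $\mathbb X\times[m]$. Its smaller kernels correspond to functions $0\le h\le f$ that need not be symmetric. Symmetrising $h$ preserves the mean and, by convexity, does not increase the variance.

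For symmetric $h$ put $A_k=\|\int h\,d\lambda^{m-k}\|^2_{L^2(\lambda^k)}$. The decoupled variance is $\sum_k\binom mkA_k$, and the original one is $\sum_k\binom mk^2k!\,A_k$. Hence $J\le J'\le m!\,J$, and Theorem 4.1 applies. ∎

### 4.1 A converse to Janson's inequality

Let $R$ contain each $i\in[n]$ independently with probability $p_i>0$, and write $p^A=\prod_{i\in A}p_i$. Below, $A$ and $B$ range over the non-empty subsets of $[n]$ of size at most $m$. For weights $h_A\ge0$ put
$$X(h)=\sum_Ah_A\mathbf 1\{A\subset R\},\qquad\bar\Delta(h)=\sum_{A\cap B\ne\emptyset}h_Ah_B\,p^{A\cup B}.$$

**Theorem 4.3.** *Suppose that $p_i\le1-\varepsilon$ for all $i$. For arbitrary weights $f_A\ge0$ and $a\ge0$ let*
$$\bar J(a)=\sup_{0\le h\le f}\frac{(\mathbb EX(h)-a)_+^2}{2\bar\Delta(h)}.$$
*Then $\bar J(a)\le-\log\mathbb P(X(f)\le a)\le2^{2m+13}\varepsilon^{-2}(\bar J(a)+1)$.*

*Proof.* Janson's inequality [J] states that $\mathbb P(X(h)\le\mathbb EX(h)-t)\le e^{-t^2/(2\bar\Delta(h))}$. Weights are covered by repeating sets and approximating. This gives the first bound.

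For the second, define
$$\|u\|^2=\sum_Bp^Bu_B^2,\qquad Su(A)=\sum_{B\subset A}u_B,\qquad(Th)_B=\sum_{A\supset B}h_Ap^{A\setminus B}.$$
Then $\langle u,Th\rangle=\sum_Ap^Ah_A\,Su(A)$. Expanding the square shows that $\|Th\|^2\ge\bar\Delta(h)$. So the analogue of Lemma 2.1 holds, and the quantity $J$ defined with $\|Th\|^2$ in the denominator is at most $\bar J$.

To thin $R$, inspect $i=1,\dots,n$ in turn and keep $i\in R$ with probability $q_i=(1-V_i)_+$. Here $V_i^2=K^2\sum u_B^2$, summed over those $B$ with $\max B=i$ whose other elements have been kept. As in Lemma 3.1(b), a set $A$ is kept with probability at most $p^A(1-Su(A))_+$. Moreover,
$$D\big(\mathrm{Ber}(pq)\,\|\,\mathrm{Ber}(p)\big)\le \frac{p(1-q)^2}{1-p},$$
so by the chain rule the entropy is at most $\varepsilon^{-1}\sum_ip_i\,\mathbb EV_i^2\le\varepsilon^{-1}K^2\|u\|^2$.

The proofs of Lemma 3.2 and Proposition 3.3 use only these facts. They therefore apply with $M=7\cdot2^m/\varepsilon$. ∎

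### 4.2 Optimality of the bounds

An additive constant is needed in Theorem 1.1, since $J(\mathbb EF)=0<I(\mathbb EF)$ whenever $0<\mathbb EF<\infty$.

The multiplicative constant must grow exponentially in $m$. Let $\lambda$ be counting measure on $[n]\times[m]$, and let
$$F=\sum_{i=1}^n\prod_{j=1}^m\eta(\{(i,j)\}).$$
The summands are independent, with mean $1$ and variance $2^m-1$. By the Cauchy–Schwarz inequality, $J(0)=n/(2(2^m-1))$. On the other hand,
$$I(0)=-n\log\big(1-(1-e^{-1})^m\big)\ge n(1-e^{-1})^m.$$
As $n\to\infty$, the limit of $I(0)/(J(0)+1)$ is therefore at least $(2-2/e)^m>(5/4)^m$.

### 4.3 Comparison with known results

If $F$ is square integrable, letting $h\uparrow f$ gives $J(\mathbb EF-t)\ge t^2/(2\mathbb VF)$. This implies the bound of Bachmann and Peccati used in [BG, Section 2.4]. Section 6 shows that optimising over $h$ can change the power of $t$.

For $a=0$, the constraint in (4.1) says that $u$ is a fractional cover of the support of $f$. This case corresponds to the comparison of Campos and Samotij [CS], who combine Harris's inequality with Janson's inequality for a well-chosen subhypergraph. Harris's inequality forbids tuples outright, at a cost linear in their measure. General levels require partial suppression at quadratic cost, which is what Lemma 3.1 provides.

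The recent preprint [CSC] addresses a conjectured strengthening of the comparison in [CS] and also deduces a lower tail statement. We do not use it, and have not compared that statement with ours in detail.

## 5. Application to random geometric graphs

Let $d\ge1$, and let $\eta$ have intensity $\gamma$ in $W_L=[0,L]^d$. Join two points if their distance is at most $1$. By scaling, this is the general Gilbert graph in a cube.

### 5.1 Singular edge weights

Let $L\ge1$, and let $F$ be the sum of $|x-y|^{-\alpha}$ over all edges, where $d/2<\alpha<d$. The variance of $F$ is infinite. For all $\gamma>0$ and $\delta\in(0,1]$,
$$J\big((1-\delta)\mathbb EF\big)\ \asymp_{d,\alpha}\ \gamma L^d\min\big(\delta^2,\ \gamma\,\delta^{d/(d-\alpha)}\big).$$

Indeed, $\mathbb EF\asymp\gamma^2L^d$, and edges shorter than $\rho\le1$ carry a fraction of order $\rho^{d-\alpha}$ of the mean. For the lower bound, obtain $h$ by deleting the edges shorter than $\rho=c\,\delta^{1/(d-\alpha)}$. For small $c$ this removes at most $\delta\,\mathbb EF/2$ from the mean, and $\mathbb VF(h)\lesssim\gamma^3L^d+\gamma^2L^d\rho^{d-2\alpha}$. For the upper bound, use (4.1) once with $u=(\delta,0)$ and once with
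$$u=\big(0,\ \mathbf 1\{|x-y|\le\min(1,C\delta^{1/(d-\alpha)})\}\big).$$

### 5.2 Subgraph counts: the exact rate and its phase transition

Let $m\ge2$. Let $f(x_1,\dots,x_m)\ge0$ depend only on the isomorphism type of the graph spanned by the points. Assume that $f$ vanishes when this graph is disconnected, and is not almost everywhere zero. This includes every included subgraph count and every non-trivial induced subgraph count of a connected graph. Normalise $f$ so that
$$\int f(0,x_2,\dots,x_m)\,dx_2\cdots dx_m=1.$$

A *profile* is a bounded measurable function $\varphi\ge0$ on $\mathbb R^d$ that is $\ell\mathbb Z^d$-periodic for some $\ell>0$. We write $\langle\cdot\rangle$ for the mean over a period. Put $\psi(s)=s\log s-s+1$ and
$$\tau_\ell(\varphi)=\ell^{-d}\int_{W_\ell^m}f(x)\prod_i\varphi(x_i)\,dx,\qquad\tau(\varphi)=\lim_{\ell\to\infty}\tau_\ell(\varphi),$$
$$\Phi(\theta)=\inf\{\langle\psi(\varphi)\rangle:\ \tau(\varphi)\le\theta\}.$$
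The constant profile $\theta^{1/m}$, which describes uniform thinning, gives $\Phi(\theta)\le\psi(\theta^{1/m})$.

**Theorem 5.1.**

*(a) For $\theta\in(0,1)$, as $\gamma\to\infty$ and $L\to\infty$ in any manner,*
$$-\log\mathbb P(F\le\theta\,\mathbb EF)=(\Phi(\theta)+o(1))\,\gamma L^d .$$

*(b) There is $\theta_c\in(0,1)$ such that $\Phi(\theta)=\psi(\theta^{1/m})$ for $\theta_c\le\theta<1$, and $\Phi(\theta)<\psi(\theta^{1/m})$ for $0<\theta<\theta_c$. In particular, $\Phi$ is not analytic at $\theta_c$.*

*(c) Let $\Delta_d$ be the maximal density of a packing of congruent balls in $\mathbb R^d$. For the edge count,*
$$1-\Phi(\theta)\sim\tfrac12\sqrt{2^d\Delta_d\,\theta}\,\log(1/\theta)\qquad\text{as }\theta\to0 .$$

Part (a) is a mean-field formula of the type in [GP, KS], and complements the upper tail theorem of Chatterjee and Harel [CH]. That a negative Fourier mode destabilises a uniform fluid is classical [GP]. The point of (b) is that such a mode exists for *every* subgraph count. In the Erdős–Rényi graph, by contrast, the constant profile is optimal at all levels for graphs with the Sidorenko property [Z].

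We first record two facts. Since $f$ has bounded range, an $\ell\mathbb Z^d$-periodic profile $\varphi\le1$ satisfies
$$|\tau(\varphi)-\tau_\ell(\varphi)|\le C/\ell. \tag{5.1}$$

Also, $\Phi$ is convex on $(0,\infty)$. To see this, use one profile on a slab occupying a given fraction of $W_\ell$ and another on the rest, and extend periodically. As $\ell\to\infty$, both $\tau$ and $\langle\psi\rangle$ converge to the corresponding convex combinations. A vanishing excess in $\tau$ is removed by multiplying the profile by a constant close to $1$.

So $\Phi$ has a subgradient $-b\le0$ at $\theta$, and then
$$\langle\psi(\varphi)\rangle+b\,\tau(\varphi)\ge\Phi(\theta)+b\theta\quad\text{for every profile }\varphi. \tag{5.2}$$

*Proof of (a).* Note that $\mathbb EF\le\gamma^mL^d$ and $\mathbb EF\sim\gamma^mL^d$.

*Lower bound on the probability.* Let $\tau(\varphi)<\theta$, and let $\nu$ be the Poisson law with intensity $\gamma\varphi$ on $W_L$. Under $\nu$, the mean of $F$ is $(\tau(\varphi)+o(1))\gamma^mL^d$ and its variance is $O(\gamma^{2m-1}L^d)$. Thus $\nu(F\le\theta\,\mathbb E_\pi F)\to1$. Also
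$$D(\nu\|\pi)=(\langle\psi(\varphi)\rangle+o(1))\,\gamma L^d.$$
Apply (2.3) and take the infimum over $\varphi$. By rescaling profiles, the strict inequality $\tau(\varphi)<\theta$ does not change this infimum.

*Upper bound on the probability.* Fix $\ell$, and let $F_\ell$ be the count in $W_\ell$. The window contains $\lfloor L/\ell\rfloor^d$ non-overlapping translates of $W_\ell$. With $b$ as in (5.2), Markov's inequality gives
$$\mathbb P(F\le\theta\,\mathbb EF)\le e^{b\theta\gamma L^d}\big(\mathbb E\exp(-b\gamma^{1-m}F_\ell)\big)^{\lfloor L/\ell\rfloor^d}. \tag{5.3}$$

Cut $W_\ell$ into small cubes. Let $f'$ equal the infimum of $f$ on each product of $m$ distinct small cubes, and let it vanish on the other products. Since $f$ is Riemann integrable, we may arrange that $\int_{W_\ell^m}(f-f')\le1$.

Now $F_\ell\ge F(f')$, and $F(f')$ is a homogeneous polynomial in finitely many independent Poisson variables. The theorems of Cramér and Varadhan [DZ] give
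$$\limsup_{\gamma\to\infty}\frac1\gamma\log\mathbb E\exp(-b\gamma^{1-m}F_\ell)\le-\inf_\varphi\Big(\int_{W_\ell}\psi(\varphi)+b\int_{W_\ell^m}f'\prod_i\varphi(x_i)\Big),$$
where $\varphi\geq0$ is constant on the small cubes. Replacing $\varphi$ by $\min(\varphi,1)$ does not increase either term.

By (5.1) and (5.2), the infimum is therefore at least $\ell^d(\Phi(\theta)+b\theta-O(1/\ell))$. Insert this in (5.3), let $\gamma,L\to\infty$, and then let $\ell\to\infty$. ∎

**Lemma 5.2.** *There is a profile $\xi$ with $\langle\xi\rangle=1$ and $\tau(\xi)<1$.*

*Proof.* The function $g(y)=\int f(0,y,x_3,\dots,x_m)\,dx_3\cdots dx_m$ is bounded, radial and compactly supported. We show that it jumps across the unit sphere.

Give each pair $\{i,j\}$ its own connection radius $\rho_{ij}$. Let $N((\rho_{ij}))$ be the integral of the resulting kernel with $x_1=0$. Define $g^1$ and $g^0$ like $g$, but with the edge $\{1,2\}$ declared present and absent, respectively.

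Every other pair contains an integration variable. By dominated convergence, $g^1$ and $g^0$ are therefore jointly continuous in $y$ and the other radii. Moreover,
$$N=\int_{|y|\le\rho_{12}}g^1+\int_{|y|>\rho_{12}}g^0,\qquad\frac{\partial N}{\partial\rho_{12}}=\omega_d\,\rho_{12}^{d-1}\,(g^1-g^0)(\rho_{12}e_1),$$
where $\omega_d$ is the area of the unit sphere. The same holds for all pairs, so $N$ is continuously differentiable.

By scaling, $N(\rho,\dots,\rho)=\rho^{d(m-1)}$. Differentiating at $\rho=1$ and using symmetry gives
$$\binom m2\,\omega_d\,(g^1-g^0)(e_1)=d(m-1)>0,$$
which is the claimed jump.

A bounded integrable function with non-negative Fourier transform has an integrable transform, and so agrees almost everywhere with a continuous function. Hence $\hat g(k)<0$ for some $k$. Here $k\ne0$, and we may take $k$ parallel to $e_1$. For $\xi(x)=1+\varepsilon\cos(k\cdot x)$ and small $\varepsilon>0$,
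$$\tau(\xi)=1+\tfrac12\tbinom m2\,\hat g(k)\,\varepsilon^2+O(\varepsilon^3)<1.\qquad∎$$

*Proof of (b).* Let $s=\theta^{1/m}$ and $b=\log(1/s)/(ms^{m-1})$, so that $-b$ is the derivative of $\psi(\theta^{1/m})$. We claim that $\Phi(\theta)=\psi(s)$ holds if and only if
$$\langle\psi(\varphi)\rangle+b\,\tau(\varphi)\ge\psi(s)+b\theta\quad\text{for all profiles }\varphi .$$
This condition is clearly sufficient. Conversely, if $\Phi$ touches its differentiable majorant at $\theta$, then its subgradient there is $-b$, and (5.2) gives the condition.

Substitute $\varphi=s\xi$ and use $\psi(s\xi)-\psi(s)=s\psi(\xi)+(\xi-1)s\log s$. The condition becomes
$$\langle\psi(\xi)\rangle\ge\beta\,\big(1+m(\langle\xi\rangle-1)-\tau(\xi)\big)\quad\text{for all profiles }\xi, \tag{5.4}$$
where $\beta=m^{-2}\log(1/\theta)$. The left side is non-negative, so the $\beta\ge0$ satisfying (5.4) form a closed interval starting at $0$. Its right endpoint $\beta_c$ is finite by Lemma 5.2.

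To see that $\beta_c>0$, note that
$$1+\sum_i(y_i-1)-\prod_iy_i\le C_m\sum_i\psi(y_i),\qquad y\in[0,\infty)^m.$$
Near $\mathbf 1=(1,\dots,1)$, the left side is $O(|y-\mathbf 1|^2)$ and $\sum\psi(y_i)\gtrsim|y-\mathbf 1|^2$. Elsewhere, the left side is at most $\sum y_i$ and $\sum\psi(y_i)\gtrsim1+\sum y_i$. Put $y_i=\xi(x_i)$ and average against $f$. This gives (5.4) with $\beta=1/(mC_m)$.

Hence (b) holds with $\theta_c=e^{-m^2\beta_c}$. ∎

*Proof of (c).* Here $f=\kappa_d^{-1}\mathbf 1\{|x_1-x_2|\le1\}$, where $\kappa_d$ is the volume of the unit ball. Let $n_\ell$ be the largest number of points in $W_\ell$ with mutual distances greater than $1$. Then $\kappa_dn_\ell/\ell^d\to2^d\Delta_d$.

Turán's theorem, applied to a large i.i.d. sample, shows that two independent points with a common law on $W_\ell$ are adjacent with probability at least $1/n_\ell$. Letting $\ell\to\infty$, we get $\tau(\varphi)\ge\langle\varphi\rangle^2/(2^d\Delta_d)$. Thus $\tau(\varphi)\le\theta$ implies $\langle\varphi\rangle\le x:=\sqrt{2^d\Delta_d\theta}$. For $x<1$, Jensen's inequality gives
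$$1-\Phi(\theta)\le1-\psi(x)=x\,(1+\log(1/x)).$$

Conversely, repeat an optimal configuration in $W_{\ell-2}$ with period $\ell$. Let $\xi$ be constant on sufficiently small balls around its points and zero elsewhere, with $\langle\xi\rangle=1$. Then $\tau(\xi)=\ell^d/(\kappa_dn_{\ell-2})$. With $y=\sqrt{\theta/\tau(\xi)}$,
$$1-\Phi(\theta)\ge1-\langle\psi(y\xi)\rangle=y\log(1/y)+O(y).$$
Let $\theta\to0$ and then $\ell\to\infty$. ∎

**Remark 5.3.** Theorem 5.1 concerns diverging mean degree. We do not prove that the singularity persists at fixed $\gamma$. For edges, that would be a phase transition of the Strauss process.

## 6. Application to the hyperbolic Poisson hyperplane process

Let $d\ge2$, and let $\mu_j$ be the invariant measure on the $j$-flats of $\mathbb H^d$. Write $\mu=\mu_{d-1}$, and let $\eta$ have intensity measure $\gamma\mu$. Let $B_r$ be the ball of radius $r$ around a point $o$. For $1\le k\le d$ put
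$$g_k(H_1,\dots,H_k)=\mathcal H^{d-k}(H_1\cap\dots\cap H_k\cap B_r)\,\mathbf 1\{\dim(H_1\cap\dots\cap H_k)=d-k\}.$$
For $1\le m\le d$ we consider $F=F(f)$ with $f=g_m/m!$, as in [BG, Section 7.2]. All constants in this section depend only on $d$.

**Theorem 6.1.** *For $1\le m\le d$, $\gamma\ge1$, $r\ge1$ and $\delta\in(0,1]$,*
$$c\,\gamma\Psi\le-\log\mathbb P\big(F\le(1-\delta)\mathbb EF\big)\le C\,(1+\gamma\Psi),$$
*where*
$$\Psi=\begin{cases}\delta^2e^r,&d=2,\\ \delta^2e^{2r}/\min\big(r,\,1+\log(1/\delta)\big),&d=3,\\ \max\big((\delta e^r)^2,\,(\delta e^r)^{d-1}\big),&d\ge4.\end{cases}$$

For $d\ge4$ and fixed $\gamma$, the standard deviation of $F$ has order $e^{-r}\,\mathbb EF$. A drop by $z\ge1$ standard deviations thus has probability $\exp(-\Theta(z^{d-1}))$, all the way down to the level $0$. No Gaussian bound captures this decay.

*Proof.* Let $s(E)$ be the distance from a flat $E$ to $o$. We use the following standard facts, see [Sa] and [HHT, Section 3].

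1. Under $\mu_j$, the distance $s$ has density proportional to $\cosh^j s\,\sinh^{d-j-1}s$. This is $O(e^{(d-1)s})$, and it has exactly this order for $j=d-1$.
2. If $s=s(E)\le r$, then $E\cap B_r$ is a ball in $E$ with radius between $r-s$ and $r-s+\log2$.
3. By Crofton's formula, $\int g_m\,d\mu^{m-k}$ is a positive constant multiple of $g_k$, and $\int g_1\,d\mu\asymp e^{(d-1)r}$.
4. Restrict $\mu^k$ to tuples that meet in a $(d-k)$-flat. Its image under intersection is invariant and locally finite, and hence a multiple of $\mu_{d-k}$.

By fact 3, $\mathbb EF\asymp\gamma^me^{(d-1)r}$, and for every measurable $\phi\ge0$,
$$\int f(H_1,\dots,H_m)\,\phi(H_1)\,d\lambda^m=\mathbb EF\cdot\frac{\int\phi\,g_1\,d\mu}{\int g_1\,d\mu}. \tag{6.1}$$

Put $s_0=\max(0,\log(\delta e^r))$ and $Q(x,y)=\int_x^ye^{(3-d)s}\,ds$. Evaluating the integral shows that
$$\Psi\asymp\delta^2e^{2r}/Q(s_0,r+1).$$
Among intervals of length at least $1$, moving the endpoints by bounded amounts changes $Q$ by a bounded factor. By Theorem 4.1 it suffices to show that $J:=J((1-\delta)\mathbb EF)\asymp\gamma\Psi$.

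*Lower bound on $J$.* For $s_1\ge0$ let $h=f\prod_i\mathbf 1\{s(H_i)\ge s_1\}$. An intersection is at least as far from $o$ as each hyperplane containing it. Facts 3 and 4 and $\gamma\ge1$ therefore give
$$\mathbb VF(h)\lesssim\gamma^{2m-1}\sum_{k=1}^m\int_{s(E)\ge s_1}\mathcal H^{d-k}(E\cap B_r)^2\,\mu_{d-k}(dE).$$

If $d=2$, take $s_1=0$, so that $h=f$. The integrals are at most a constant times $\int_0^r(1+r-s)^2e^s\,ds\lesssim e^r$. Hence $J\gtrsim\gamma\delta^2e^r$.

If $d\ge3$, all the volumes are $O(e^{(d-2)(r-s)})$ by fact 2. Hence
$$\mathbb VF(h)\lesssim\gamma^{2m-1}e^{2(d-2)r}\,Q(s_1,r+1).$$
Take $s_1=(s_0-A)_+$. If $s_1=0$, then $h=f$. Otherwise (6.1) gives
$$\mathbb EF-\mathbb EF(h)\lesssim e^{s_1-r}\,\mathbb EF=e^{-A}\delta\,\mathbb EF.$$
For a large constant $A$, the loss of mean is thus at most $\delta\,\mathbb EF/2$. It follows that
$$J\gtrsim\gamma\delta^2e^{2r}/Q(s_1,r+1)\asymp\gamma\Psi .$$

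*Upper bound on $J$.* Suppose that $0\le\phi\le1$ and
$$\int\phi\,g_1\,d\mu\ge\delta\int g_1\,d\mu. \tag{6.2}$$
For $u=(\phi,0,\dots,0)$ we have $(1-Su)_+\le1-\phi(H_1)$. By (6.1), $u$ is feasible in (4.1), so $J\le\frac\gamma2\int\phi^2\,d\mu$.

Let $s_2=s_0+A'$, with a constant $A'$ chosen below. Suppose first that $s_2\le r-2$, and take
$$\phi=\kappa\,e^{-(d-2)s}\,\mathbf 1\{s_2\le s\le r-1\},\qquad\kappa=\frac{C_1\delta e^r}{Q(s_2,r-1)} .$$
By fact 2, $g_1\gtrsim e^{(d-2)(r-s)}$ for $s\le r-1$. Hence
$$\int\phi g_1\,d\mu\gtrsim\kappa\, e^{(d-2)r}Q(s_2,r-1),$$
and (6.2) holds for a constant $C_1$ that does not depend on $A'$. Since $Q(s_2,r-1)\gtrsim e^{(3-d)s_2}$, we have $\phi\lesssim\delta e^{r-s_2}\le e^{-A'}$. Choose $A'$ so that $\phi\le1$. Then
$$J\lesssim\gamma\kappa^2Q(s_2,r-1)\asymp\gamma\Psi .$$

If instead $s_2>r-2$, then $Q(s_0,r+1)\asymp e^{(3-d)r}$. The choice $\phi=\delta\,\mathbf 1\{s\le r\}$ gives $J\lesssim\gamma\delta^2e^{(d-1)r}\asymp\gamma\Psi$. ∎
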